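# Seesaw Threshold Effects Generate the Reactor Angle in the Standard Model for All Values of the Majorana Phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the renormalization group evolution (RGE) of tri-bimaximal (TBM), bimaximal (BM), hexagonal (HM) and golden ratio (GR) mixing from the GUT scale through the seesaw thresholds. Numerical scans suggested that the measured $\theta_{13}$ requires both supersymmetry and nonzero Majorana phases. We show that it requires neither. In the Standard Model (SM) with only two right-handed neutrinos, exact TBM mixing with any prescribed Majorana phase evolves into any TM1 mixing matrix with $\theta_{13}<12.8^\circ$, and this limit is optimal. With three right-handed neutrinos, all four textures reproduce every allowed set of oscillation parameters, for any prescribed Majorana phases, if the lightest neutrino is at least 3 meV. These statements hold at leading order in the lepton Yukawa couplings. For a massless neutrino we also derive an exact one-loop inequality, valid for large couplings. It excludes GR and HM in the SM, and BM in the Minimal Supersymmetric Standard Model (MSSM).

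## 1 Introduction

Several flavor symmetries lead to lepton mixing with $\theta_{13}=0$. The measured reactor angle is about $8.6^\circ$, so such a pattern can hold only approximately or at a high scale. Up to Majorana phases, the mixing matrix has the standard form

$$U=R_{23}(\theta_{23})\,U_{13}(\theta_{13},\delta)\,R_{12}(\theta_{12}). \tag{1.1}$$

Table 1 lists the data that we use. Its last column contains the $3\sigma$ ranges of Refs. [2, 3].

| Parameter | Value used | Range covered in Section 4.2 |
|---|---|---|
| $\sin^2\theta_{12}$ | $0.3036\pm0.0064$ | $31.5^\circ\le\theta_{12}\le36^\circ$ |
| $\sin^2\theta_{13}$ | $0.0222$ | $\theta_{13}\le9^\circ$ |
| $\theta_{23}$, $\delta$ | – | $39^\circ\le\theta_{23}\le51^\circ$, any $\delta$ |
| $\Delta m^2_{21}/10^{-5}\,\mathrm{eV}^2$ | $7.39$ | $\le8.1$ |
| Largest splitting$/10^{-3}\,\mathrm{eV}^2$ | $2.51$ | $\le2.7$ |

*Table 1. Oscillation parameters [2, 3].*

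The four patterns considered here are

$$U_0=R_{23}(\pi/4)\,R_{12}(\theta_{12}^0),\qquad \cos^2\theta^0_{12}=\tfrac23,\ \tfrac12,\ \tfrac34,\ \tfrac{5+\sqrt5}{10} \tag{1.2}$$

for TBM, BM, HM and GR, respectively. We ask whether they can be exact at $\Lambda=2\times10^{16}$ GeV and evolve into the data at $\Lambda_{\rm EW}\simeq10^2$ GeV.

Running below the seesaw scale is insufficient once the cosmological mass bound is imposed [7]. The evolution through non-degenerate thresholds was developed in Refs. [4, 5] and recently corrected in Ref. [11]. Mei and Xing [6] obtained $\theta_{13}\sim5^\circ$ in the SM by starting from $\theta_{12}=67^\circ$. Gupta, Kang and Kim [1] scanned the four patterns with three right-handed neutrinos (singlets). They found at most $3.7^\circ$ for vanishing Majorana phases and at most $6.9^\circ$ in the SM. They reached the measured range only in the MSSM with nonzero phases.

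The mechanism we use is known: in the SM, each singlet's contribution to the light mass matrix is rescaled by a different factor [4, 5]. Bergström, Ohlsson and Zhang [8] treated this effect to first order and made BM mixing viable for $m_1=0.05$ eV. Aristizabal Sierra and Yaguna [9] showed that the related finite correction is large when the singlet contributions cancel. For TBM mixing with a real Casas–Ibarra matrix they found $\theta_{13}\lesssim2^\circ$. The stability of a vanishing neutrino mass across thresholds was studied in Refs. [10, 11].

We solve the inverse problem, with the Majorana phases at $\Lambda$ fixed in advance and without expanding in the size of the threshold correction. Theorems 1 and 2 show that these phases can be chosen freely, and in particular set to zero. Theorem 3 shows that a real obstruction appears when one neutrino is massless.

Section 2 sets up the boundary conditions and Section 3 integrates the RGE. Section 4 contains the results, and Section 5 concludes.

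## 2 Mixing patterns and Yukawa couplings at the GUT scale

Let $y_i$ be the columns of the neutrino Yukawa matrix $Y$ at $\Lambda$, in the basis where the charged leptons and the singlet masses $M_1<\dots<M_n$ are diagonal. Put $x_i=v\,y_i/\sqrt{2M_i}$ with $v=246$ GeV. Up to an overall sign, the light mass matrix at $\Lambda$ is $\sum_i x_ix_i^T$. As in Refs. [1, 6], the pattern is imposed on this matrix:

$$m(\Lambda)=U_0DU_0^T,\qquad D=\mathrm{Diag}(d_1e^{i\omega_1},d_2e^{i\omega_2},d_3e^{i\omega_3}),\qquad d_i\ge0 . \tag{2.1}$$

The differences of the $\omega_i$ are the Majorana phases at $\Lambda$. The matrix $Y$ may be complex even when they vanish. We write the desired low-energy matrix in the same basis:

$$m(\Lambda_{\rm EW})=U_0AU_0^T,\qquad A=V\,\mathrm{Diag}(\mu_k)\,V^T,\qquad V=U_0^\dagger U,\qquad \mu_k=m_ke^{i\sigma_k}. \tag{2.2}$$

The phases $\sigma_k$ are unmeasured and will be outputs. From now on the $x_i$ are also expressed in the basis of the columns of $U_0$.

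Section 3 shows that the SM evolution multiplies $x_ix_i^T$ by a number $r_i$. The Yukawa couplings can then be found by simultaneous diagonalization under congruence, a standard tool [14].

**Lemma.** *Let $D$ and $A$ be invertible complex symmetric $n\times n$ matrices, and let $r_1,\dots,r_n$ be distinct. Vectors $x_i\in\mathbb C^n$ with*

$$\sum_i x_ix_i^T=D,\qquad \sum_i r_i\,x_ix_i^T=A$$

*exist if and only if $D^{-1}A$ has the eigenvalues $r_i$. In that case*

$$x_ix_i^T=D\prod_{j\ne i}\frac{D^{-1}A-r_j}{r_i-r_j}. \tag{2.3}$$

*Proof.* If the vectors exist, the matrix $X=(x_1,\dots,x_n)$ is invertible and $D^{-1}A=X^{-T}\mathrm{Diag}(r_i)X^T$. This gives the eigenvalues and Eq. (2.3).

Conversely, let $Ag_i=r_iDg_i$ with $g_i\neq0$. Symmetry gives $(r_i-r_j)\,g_i^TDg_j=0$. Since $D$ is invertible, $G=(g_1,\dots,g_n)$ can be normalized so that $G^TDG=1$. Then $GG^T=D^{-1}$, and $X=DG$ satisfies both equations. ∎

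## 3 RGE across the seesaw thresholds

Let $Y_l$ be the charged-lepton Yukawa matrix, $M$ the mass matrix of the singlets still present, and $C$ the coefficient of the Weinberg operator. Define

$$H=Y_lY_l^\dagger,\qquad P=YY^\dagger,\qquad \kappa=C+YM^{-1}Y^T,\qquad m=v^2\kappa/2 .$$

At $\Lambda$ we have $C=0$. At $\mu=M_i$, the column $y_i$ is removed and $y_iy_i^T/M_i$ is added to $C$. A prime denotes $d/dt$, with $t=\ln\mu/16\pi^2$. The one-loop SM equations are [11]

$$\begin{aligned}
Y'&=\tfrac12\left[\alpha_1+3(P-H)\right]Y-3CY^*M,\\
M'&=MY^\dagger Y+(Y^\dagger Y)^TM,\\
C'&=\alpha_2C+\tfrac12(7P-3H)\,C+\tfrac12\,C\,(7P-3H)^T,\\
H'&=\alpha_lH+3H^2-\tfrac32(PH+HP).
\end{aligned} \tag{3.1}$$

They imply

$$\kappa'=\alpha_1\kappa+\beta\kappa+\kappa\beta^T+\bar\alpha\,C,\qquad \beta=\tfrac12(P-3H). \tag{3.2}$$

The coefficients $\alpha_1,\alpha_2,\alpha_l$ are real and flavor blind. For the Higgs potential $\lambda(\Phi^\dagger\Phi)^2$,

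$$\bar\alpha\equiv\alpha_2-\alpha_1=4\lambda+\tfrac32(g_2^2+g_Y^2). \tag{3.3}$$

This quantity is positive, about 0.6 to 1.4, over the whole range of scales. In the MSSM the equations are [5]

$$\begin{aligned}
Y'&=(\tfrac12\alpha+H+3P)Y,\\
C'&=\alpha C+(H+P)C+C(H+P)^T,\\
H'&=\alpha_lH+6H^2+PH+HP,
\end{aligned} \tag{3.4}$$

and the analogue of $\bar\alpha$ vanishes.

The lepton Yukawa couplings enter through the following integrals from $\Lambda_{\rm EW}$ to $\Lambda$, where $\|Y\|$ is the largest singular value:

$$\eta_\nu=\int\|Y\|^2dt,\qquad \eta=\eta_\nu+\int y_\tau^2\,dt . \tag{3.5}$$

The interval in $t$ has length 0.21, and the $\tau$ term is about $2\times10^{-5}$ in the SM.

Our solutions involve cancellations among the $x_ix_i^T$, so the small terms must be tracked. In the SM, define $a'=\alpha_1a$ and $Z'=\beta Z$, with $a=1$ and $Z=1$ at $\Lambda$. Write

$$\kappa=aZ\tilde\kappa Z^T,\qquad C=aZ\tilde CZ^T,\qquad Y=\sqrt a\,Z\tilde Y,\qquad \tilde P=Z^{-1}PZ .$$

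Then, exactly,

$$\tilde\kappa'=\bar\alpha\,\tilde C,\qquad \tilde C'=\bar\alpha\,\tilde C+3(\tilde P\tilde C+\tilde C\tilde P^T),\qquad \tilde Y'=\tilde P\tilde Y-3\sqrt a\,\tilde CZ^TY^*M . \tag{3.6}$$

The decoupled singlets are heavier than the remaining ones, so $\|C\|\|M\|=O(\|Y\|^2)$. For well-separated singlet masses, each $M_i$ and each column of $\tilde Y$ therefore changes by a relative amount $O(\eta_\nu)$. The terms with $\tilde P$ affect $\tilde C$ at the same relative order.

Without these corrections, the contribution $x_ix_i^T$ to $\tilde\kappa$ is constant above $M_i$ and runs at the rate $\bar\alpha$ below it. By the first of Eqs. (3.6), the corrections reach $\tilde\kappa$ only through $\int\bar\alpha\,\tilde C\,dt$. Below $M_1$ we have $\tilde C=\tilde\kappa$, which gives an exact common rescaling. Hence

$$m(\Lambda_{\rm EW})=Z\Big[\sum_i r_i\,x_ix_i^T+O\big(\eta_\nu\,\epsilon\textstyle\sum_i|x_i|^2\big)\Big]Z^T, \tag{3.7}$$

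where

$$r_i=\exp\Big(-\!\int_{M_i}^{\Lambda}\!\alpha_1dt-\!\int_{\Lambda_{\rm EW}}^{M_i}\!\alpha_2dt\Big),\qquad \epsilon=\ln\frac{r_1}{r_n}=\int_{M_1}^{M_n}\bar\alpha\,dt . \tag{3.8}$$

Moreover $Z=1+O(\eta)$, and the charged-lepton eigenvectors rotate by $O(\eta_\nu)$. The factor $Z$ multiplies the complete sum, so cancellations do not amplify its effect.

By *leading order* we mean Eq. (3.7) with these corrections dropped. The threshold effect is kept in full. Since $\bar\alpha>0$, the $r_i$ are distinct. The finite one-loop correction [9, 15] also multiplies each $x_ix_i^T$ by a real function of $M_i$, so it only shifts the $r_i$.

## 4 Analytical results

### 4.1 Threshold corrections in the SM with two singlets

Take TBM mixing with $d_1=0$. Both $x_i$ are orthogonal to the first column of $U_0$, so this column survives at leading order. Up to column phases, the low-energy mixing matrix is

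$$U=U_0\begin{pmatrix}1&0&0\\0&c&s\,e^{-i\phi}\\0&-s\,e^{i\phi}&c\end{pmatrix},\qquad c=\cos\theta,\quad s=\sin\theta . \tag{4.1}$$

This is the TM1 form [16]. With $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, it gives

$$s_{13}^2=\frac{s^2}{3},\quad c_{12}^2c_{13}^2=\frac23,\quad c_{13}^2\cos2\theta_{23}=-\sqrt{\tfrac23}\,\sin2\theta\cos\phi,\quad |J_{CP}|=\frac{|\sin2\theta\sin\phi|}{6\sqrt6}. \tag{4.2}$$

**Theorem 1.** *Consider the SM at leading order, with any two singlet masses $M_1<M_2$. Fix $0<m_2<m_3$, any phases $\omega$ and $\phi$, and any $\theta$ with*

$$\tan^2\theta<m_2/m_3 . \tag{4.3}$$

*There are Yukawa couplings such that:*

- *$m(\Lambda)$ has exact TBM mixing, masses $0=d_1<d_2<d_3$ and Majorana phase $\omega$;*
- *$m(\Lambda_{\rm EW})$ has masses $(0,m_2,m_3)$ and mixing matrix (4.1).*

*The bound (4.3) is optimal. If $\omega=\phi=0$, $m_2/m_3\le\tan^2\theta\le m_3/m_2$ and $\sinh(\epsilon/2)<(m_3-m_2)/(m_3+m_2)$, no such couplings exist.*

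*Proof.* Work in the 2–3 block, with $D=\mathrm{Diag}(d_2e^{i\omega},d_3)$. Put

$$r=\sqrt{r_1r_2},\qquad k=\cosh(\epsilon/2),\qquad L=\ln(m_3/m_2).$$

By the Lemma, we need $\det(D^{-1}A)=r^2$ and $\mathrm{Tr}(D^{-1}A)=2rk$. The general solution of the determinant condition is

$$d_2=\frac{m_2}{r}e^{-u},\qquad d_3=\frac{m_3}{r}e^{u},\qquad \sigma_2=\omega+\chi,\qquad \sigma_3=-\chi,$$

with $u$ and $\chi$ real. The ordering $d_2<d_3$ means $u>-L/2$.

The diagonal entries of $A$ are $A_{22}=c^2\mu_2+s^2e^{-2i\phi}\mu_3$ and $A_{33}=s^2e^{2i\phi}\mu_2+c^2\mu_3$. With $\psi=\omega+2\phi$, the trace condition becomes

$$F(u,\chi)\equiv c^2\cosh(u+i\chi)+s^2\cosh(u+L-i\chi-i\psi)=k . \tag{4.4}$$

At fixed $u$ we have $F=p\,e^{i\chi}+q\,e^{-i\chi}$, where

$$2p=c^2e^{u}+s^2e^{-u-L+i\psi},\qquad 2q=c^2e^{-u}+s^2e^{u+L-i\psi}.$$

As $\chi$ goes round the circle, $F$ traces an ellipse centered at the origin, with minor semi-axis $\big||p|-|q|\big|$. It runs counterclockwise if $|p|>|q|$ and clockwise if $|q|>|p|$.

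At $u=-L/2$,

$$2|p|=e^{-L/2}\,|c^2+s^2e^{i\psi}|,\qquad 2|q|=e^{L/2}\,|c^2+s^2e^{i\psi}| .$$

These are nonzero because $c^2>s^2$. Hence $|q|>|p|$ at some $u_0$ slightly above $-L/2$. If the ellipse at $u_0$ passes through $k$, we have a solution. Otherwise its winding number about $k$ is $0$ or $-1$.

For $u\to\infty$,

$$|p|-|q|\ge\tfrac12e^u(c^2-s^2e^L)-O(e^{-u}),$$

which tends to infinity by Eq. (4.3). The winding number is then $+1$. It can change only when the ellipse crosses $k$, so Eq. (4.4) has a solution with $u>u_0$.

For optimality, take $\psi=0$. Then

$$\mathrm{Im}\,F=\tfrac12\sin\chi\,\big[e^u(c^2-s^2e^L)-e^{-u}(c^2-s^2e^{-L})\big].$$

For $e^{-L}\le\tan^2\theta\le e^L$ the bracket is strictly negative, so a solution needs $\sin\chi=0$. In this range $|\sin2\theta|\ge1/\cosh(L/2)$. The arithmetic–geometric mean inequality then gives

$$|F|^2\ge(c^2+s^2e^L)(c^2+s^2e^{-L})=1+\sin^22\theta\,\sinh^2\tfrac L2\ \ge\ 1+\tanh^2\tfrac L2\ >\ k^2 .$$

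Thus Eq. (4.4) has no solution. ∎

For $m_2=8.6$ meV and $m_3=50.1$ meV, Eq. (4.3) reads

$$s_{13}^2<\frac{m_2}{3(m_2+m_3)},\qquad\text{that is,}\qquad\theta_{13}<12.8^\circ . \tag{4.5}$$

The measured angle lies well inside this range. The condition on $\epsilon$ in the optimality statement always holds, since $\epsilon<0.3$.

**An explicit solution with zero Majorana phase.** Take $\omega=\sigma_2=\sigma_3=0$ and $\phi=\pi/2$. Then

$$A_{22}=c^2m_2-s^2m_3,\qquad A_{33}=c^2m_3-s^2m_2,\qquad A_{23}=-i\,cs\,(m_2+m_3).$$

Using $A_{22}A_{33}+|A_{23}|^2=m_2m_3$, one checks that both conditions are solved by

$$rd_2=\frac{A_{22}}{k-w},\qquad rd_3=\frac{A_{33}}{k+w},\qquad w=\sqrt{\sinh^2\frac\epsilon2+\frac{|A_{23}|^2}{m_2m_3}} . \tag{4.6}$$

Equation (2.3) gives the couplings:

$$x_1x_1^T=\frac{A-r_2D}{r_1-r_2},\qquad x_2x_2^T=\frac{r_1D-A}{r_1-r_2}. \tag{4.7}$$

Table 2 evaluates these formulas at $\epsilon=0.04$, which corresponds to $M_1\approx10^5$ GeV and $M_2\approx10^8$ GeV.

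| Input at $\Lambda$ | | Output at $\Lambda_{\rm EW}$ | |
|---|---|---|---|
| Mixing | exact TBM | $\theta_{13}$ | $8.57^\circ$ |
| Majorana phase | $0$ | $\sin^2\theta_{12}$ | $0.318$ |
| $rd_2$ | $15.91$ meV | $\theta_{23}$ | $45^\circ$ |
| $rd_3$ | $27.08$ meV | $\delta$ | $\pm90^\circ$ |
| $\sqrt r\,x_1$ | $(0,\,-16.51i,\,22.16)$ | $m_2,\ m_3$ | $8.6,\ 50.1$ meV |
| $\sqrt r\,x_2$ | $(0,\,16.98,\,21.54i)$ | $M_{ee}$ | $1.6$ meV |

*Table 2. Rounded values of Eqs. (4.6) and (4.7), with $x_i$ in $\mathrm{meV}^{1/2}$. The solution and its complex conjugate give the two signs of $\delta$. $M_{ee}$ is the effective Majorana mass.*

For $\delta=-90^\circ$, all outputs lie within the $3\sigma$ ranges. The solar angle is $2.3\sigma$ above the JUNO value. Here $\epsilon\sum_i|x_i|^2=O(m_3)$ and $\|Y\|^2<10^{-5}$. The relative corrections in Eq. (3.7) are therefore $O(\eta)$, with $\eta\approx2\times10^{-5}$.

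Some cancellation is unavoidable. Take the off-diagonal entry of Eq. (4.7) and use $|A_{23}|\ge|cs|(m_3-m_2)$. Every solution then obeys

$$r\,|x_i|^2\ge\frac{|\sin2\theta|\,(m_3-m_2)}{2\sinh(\epsilon/2)} . \tag{4.8}$$

For $\epsilon=0.04$ the right side is $0.52$ eV, or about $10\,m_3$. Table 2 has about $0.76$ eV. The solutions thus occupy a small part of parameter space, which a random scan can easily miss.

### 4.2 Threshold corrections in the SM with three singlets

A third singlet frees the first column of $U$. Friedland [12] showed that a complex diagonal factor can give any spectrum to a matrix whose principal minors are all nonzero. That result does not apply here, because the phases of $D$ are prescribed. We vary the low-energy phases $\sigma_k$ instead and use topological degree, as Alexander [13] did for the additive inverse eigenvalue problem.

**Theorem 2.** *Consider the SM at leading order, with any three distinct singlet masses. Let the masses $m_k>0$ and the matrix $V=U_0^\dagger U$ satisfy*

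$$\sum_{k\ne i}|V_{ik}|^2\max\Big(\frac{m_k}{m_i},\frac{m_i}{m_k}\Big)<|V_{ii}|^2,\qquad i=1,2,3 . \tag{4.9}$$

*Then, for any prescribed $\omega_1,\omega_2,\omega_3$, there are Yukawa couplings for which Eq. (2.1) holds with all $d_i>0$, and $m(\Lambda_{\rm EW})$ has masses $m_k$ and mixing matrix $U$.*

*Condition (4.9) holds for all four patterns and both mass orderings, throughout the ranges of Table 1, whenever the lightest mass is at least 3 meV.*

*Proof.* The unknowns $(d_i,\sigma_i)$ correspond one-to-one to the nonzero complex numbers $z_i=\mu_i/(d_ie^{i\omega_i})$. Define

$$a_i=V_{ii}^2+\sum_{k\ne i}V_{ik}^2\,\frac{\mu_k}{\mu_i},\qquad b_i=V_{ii}^{*2}+\sum_{k\ne i}V_{ik}^{*2}\,\frac{\mu_i}{\mu_k}.$$

These depend on the $z_i$ only through their phases. By Eq. (4.9), they are bounded and bounded away from zero.

The spectrum of $D^{-1}A$ is fixed by its trace, the trace of its inverse and its determinant. The Lemma therefore requires

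$$\sum_ia_iz_i=\sum_ir_i,\qquad \sum_i\frac{b_i}{z_i}=\sum_i\frac1{r_i},\qquad (\det V)^2z_1z_2z_3=r_1r_2r_3 . \tag{4.10}$$

Deform this system in two steps. First scale the terms with $k\ne i$ in $a_i$ and $b_i$ to zero. Then move the constants $V_{ii}^2$, $V_{ii}^{*2}$ and $(\det V)^2$ to 1 through nonzero values. All coefficients stay uniformly bounded and bounded away from zero.

All solutions along the deformation lie in one compact subset of $(\mathbb C\setminus\{0\})^3$. To see this, suppose a sequence of solutions is unbounded. Pass to a subsequence and relabel so that $|z_1|\ge|z_2|\ge|z_3|$ and $|z_1|\to\infty$.

- The first equation forces $|z_2|\to\infty$.
- The third equation then forces $z_3\to0$.
- In the second equation, $b_3/z_3$ now diverges while the other two terms tend to zero.

This is a contradiction, so the $|z_i|$ are bounded above. The third equation then bounds them below.

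The Brouwer degree is consequently constant along the deformation. At its end the system is holomorphic, and its solutions are the six permutations of $(r_1,r_2,r_3)$. Each is nondegenerate, because the $r_i$ are distinct, and has index $+1$. The degree is 6, so Eq. (4.10) has a solution.

It remains to verify Eq. (4.9). With $\Delta=\theta_{23}-45^\circ$,

$$V=R_{12}(\theta_{12}^0)^T\,R_{23}(\Delta)\,U_{13}\,R_{12}(\theta_{12}).$$

Hence

$$1-|V_{33}|^2=1-c_{13}^2\cos^2\Delta<0.036 .$$

By unitarity, this bounds both $|V_{13}|^2+|V_{23}|^2$ and $|V_{31}|^2+|V_{32}|^2$.

The upper-left $2\times2$ block of $R_{23}(\Delta)U_{13}$ differs from the identity, in operator norm, by at most

$$\max(1-c_{13},\,1-\cos\Delta)+s_{13}|\sin\Delta|<0.029 .$$

Since $|\theta_{12}-\theta_{12}^0|\le13.5^\circ$, we obtain

$$|V_{12}|^2,\ |V_{21}|^2\le(\sin13.5^\circ+0.029)^2<0.069 .$$

If the lightest mass is at least 3 meV, then $m_2/m_1\le\sqrt{10}<3.17$, and every mass ratio is at most $\sqrt{301}<17.4$. For $i=1,2$, the left side of Eq. (4.9) is below $0.069\times3.17+0.036\times17.4<0.85$, while the right side exceeds $0.895$. For $i=3$, the left side is below $0.63$ and the right side exceeds $0.96$. ∎

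The theorem includes normal ordering with $\sum m_i\approx0.062$ eV, so no quasi-degeneracy is needed. It produces the exact mass-independent texture (2.1). Unlike Theorem 1, it does not control the ordering of the $d_i$, which are labeled by the columns of $U_0$.

For comparably spaced $r_i$, Eq. (2.3) gives $|x_i|^2=O(m_{\max}/\epsilon^2)$. The relative correction in Eq. (3.7) is then $O(\eta+\eta_\nu/\epsilon)$. Singlet masses of $10^3$, $10^4$ and $10^5$ GeV correspond to $\|Y\|^2\sim10^{-6}$, for which both terms are of order $10^{-5}$.

### 4.3 RGE with a massless neutrino in the SM and MSSM

We now use the full equations (3.1) and (3.4), with no expansion in the couplings. Let $Y(\Lambda)$ have rank two. This is the case for two singlets, and for three singlets with one massless neutrino [11].

Let $f=|U_{e0}|^2$ be the electron fraction of the massless state. Denote the eigenvalues of $H$ by $h_e<h_\mu<h_\tau$, and put $\rho=m_e^2/m_\mu^2\approx2.3\times10^{-5}$.

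**Theorem 3.** *At one loop, for arbitrary Yukawa couplings, phases and singlet masses,*

$$\text{SM:}\qquad f(\Lambda)-\rho\ \le\ f(\Lambda_{\rm EW})\ \le\ \big[f(\Lambda)+\rho\big]e^{3\eta}, \tag{4.11}$$

$$\text{MSSM:}\qquad f(\Lambda_{\rm EW})\ \le\ f(\Lambda)+\rho+8\int h_e\,dt . \tag{4.12}$$

*Proof.* In both models

$$H'=\alpha_lH+bH^2+\gamma(PH+HP),$$

with $(b,\gamma)=(3,-\tfrac32)$ in the SM and $(6,1)$ in the MSSM. The same $\gamma$ multiplies $H$ in the equations for $Y$ and $C$.

Choose $\mathbf n\ne0$ with $\mathbf n^\dagger Y=0$ at $\Lambda$, and evolve it by $\mathbf n'=-\gamma H\mathbf n$. The pair $(\mathbf n^\dagger Y,\mathbf n^\dagger C)$ then obeys a homogeneous linear system. It vanishes at $\Lambda$, and matching preserves its vanishing. Thus $\mathbf n$ is the massless direction at every scale, and $P\mathbf n=0$.

Define

$$E=h_e\,\frac{\mathbf n^\dagger H^{-1}\mathbf n}{\mathbf n^\dagger\mathbf n}=\sum_{\ell}|U_{\ell0}|^2\,\frac{h_e}{h_\ell},\qquad \bar h=\frac{\mathbf n^\dagger H\mathbf n}{\mathbf n^\dagger\mathbf n}.$$

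Then $f\le E\le f+h_e/h_\mu$ and $h_e\le\bar h\le h_\tau$. Let $P_{\ell\ell}\ge0$ be the diagonal entries of $P$ in the running eigenbasis of $H$. Using $P\mathbf n=0$, we find

$$\begin{aligned}
h_\ell'&=(\alpha_l+bh_\ell+2\gamma P_{\ell\ell})\,h_\ell,\\
(\mathbf n^\dagger H^{-1}\mathbf n)'&=-\alpha_l\,\mathbf n^\dagger H^{-1}\mathbf n-(b+2\gamma)\,\mathbf n^\dagger\mathbf n,\\
(\mathbf n^\dagger\mathbf n)'&=-2\gamma\bar h\,\mathbf n^\dagger\mathbf n .
\end{aligned}$$

These combine into

$$E'=\big[2\gamma(P_{ee}+\bar h)+bh_e\big]E-(b+2\gamma)h_e . \tag{4.13}$$

In the SM, $b+2\gamma=0$, and so

$$(\ln E)'=-3(P_{ee}+\bar h-h_e)\le0 .$$

Therefore $f(\Lambda)\le E(\Lambda)\le E(\Lambda_{\rm EW})\le f(\Lambda_{\rm EW})+\rho$, which is the lower bound.

For the upper bound, note that $[\ln(h_e/h_\mu)]'\le3(P_{\mu\mu}-P_{ee})$. It follows that

$$E(\Lambda_{\rm EW})\le f(\Lambda)\,e^{3\int(P_{ee}+h_\tau)dt}+\rho\,e^{3\int(P_{\mu\mu}+h_\tau)dt}\le\big[f(\Lambda)+\rho\big]e^{3\eta}.$$

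In the MSSM, Eq. (4.13) gives $E'\ge2P_{ee}E-8h_e$. With $K=\exp(2\int P_{ee}\,dt)\ge1$, integration yields

$$E(\Lambda_{\rm EW})\le E(\Lambda)/K+8\int h_e\,dt .$$

Also $[\ln(h_e/h_\mu)]'\le2P_{ee}$, so $E(\Lambda)\le f(\Lambda)+\rho K$. Equation (4.12) follows. ∎

For $y_e<10^{-3}$, which covers all perturbative values of $\tan\beta$, the last two terms of Eq. (4.12) total less than $3\times10^{-5}$. In the applications below, the massless state occupies the same column of the mixing matrix at both scales.

For normal ordering, $f(\Lambda)=\cos^2\theta_{12}^0$, while the data give $f(\Lambda_{\rm EW})=c_{12}^2c_{13}^2=0.681\pm0.006$. Table 3 shows the consequences.

| Pattern | $f(\Lambda)$ | SM | MSSM |
|---|---|---|---|
| TBM | $0.667$ | realized by Theorem 1 | tension of at least $2.3\sigma$ |
| BM | $0.5$ | needs $\eta>0.09$ | excluded |
| HM | $0.75$ | excluded (above $10\sigma$) | not restricted by Eq. (4.12) |
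| GR | $0.724$ | excluded (above $6\sigma$) | not restricted by Eq. (4.12) |

*Table 3. The four patterns with $m_1=0$. The exclusions do not depend on the size of the neutrino Yukawa couplings.*

The condition for BM requires $\|Y\|^2+y_\tau^2$ to average more than 0.4 over the whole interval. At weak coupling, TBM is therefore the only one of the four patterns that works in the SM with $m_1=0$. In particular, the lower limit on the lightest mass in Theorem 2 cannot be removed altogether.

For inverted ordering, $f=s_{13}^2$ vanishes at $\Lambda$ for all four patterns. Equation (4.12) then gives $s_{13}^2<3\times10^{-5}$ in the MSSM. In the SM, reaching $s_{13}^2\ge0.02$ requires $\eta>2.2$, and hence an average of $\|Y\|^2+y_\tau^2$ above 10.

## 5 Conclusions

The measured reactor angle can be generated from $\theta_{13}=0$ at the GUT scale without supersymmetry and for any value of the GUT-scale Majorana phases. The limits on $\theta_{13}$ seen in the SM scans of Ref. [1] are not bounds of the theory.

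Two singlets suffice for TBM mixing. This scenario gives normal ordering, $\sum m_i\approx0.059$ eV and the TM1 sum rules, and it works for all phases up to the optimal limit $\theta_{13}<12.8^\circ$. Its weak-coupling prediction $\sin^2\theta_{12}=0.318$ is being tested by JUNO. With three singlets and a lightest mass of at least 3 meV, all four textures reproduce any allowed oscillation data.

When one neutrino is massless, its electron fraction can only grow toward low energy in the SM and only shrink in the MSSM, up to terms of order $m_e^2/m_\mu^2$. This excludes several patterns regardless of the Yukawa couplings.

The solutions rely on cancellations between singlet contributions, quantified for two singlets by Eq. (4.8). We have not built a flavor model that enforces these cancellations, and we have not addressed leptogenesis.
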